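\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\a}{\mathbf{a}}
\renewcommand{\b}{\mathbf{b}}
\renewcommand{\c}{\mathbf{c}}
\renewcommand{\u}{\mathbf{u}}
\renewcommand{\v}{\mathbf{v}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\osc}{osc}
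\DeclareMathOperator{\diam}{diam}

\title{Zero-full laws and a phase transition in Khintchine's theorem for random attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a Khintchine dichotomy for stochastically self-similar and self-affine sets, strengthening a theorem of Baker and Troscheit. When entropy exceeds the Lyapunov exponent, divergence of the volume sum alone gives full measure. Almost surely this holds for all base points and all rates of approximation at once, with no monotonicity assumption. For Bernoulli measures we also find the criterion when entropy equals the Lyapunov exponent and, for similarities, when it is smaller. The three regimes are governed by three different series.\\

\noindent\emph{Mathematics Subject Classification 2020}: 28A80, 11J83, 60J80.\\

\noindent\emph{Key words and phrases}: Random recursive attractors, Khintchine's theorem, zero-full laws, branching random walks.
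\end{abstract}

\section{Introduction}
Khintchine's theorem says that a set of well approximable numbers is null or full according to whether a volume sum converges or diverges. Baker and Troscheit \cite{BT} obtained a partial analogue for random recursive attractors. Assuming that an entropy exceeds a Lyapunov exponent, and that the volume sum diverges in a strong sense, they showed that the relevant limsup set almost surely has positive Lebesgue measure.

In this article we prove the full dichotomy under their entropy assumption, and we study what replaces it when that assumption fails. The general statements need some preparation, so we begin with a special case.

Fix distinct $t_1,t_2\in\R$ and $0<r_1<r_2<1$ with $r_1+r_2>1$. To the finite words $\a$ in the digits $\{1,2\}$ attach independent random variables $r_\a$, uniformly distributed on $[r_1,r_2]$, and let $\lambda$ be the mean of $-\log r_\a$. Put
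\[
\Pi(\b)=\sum_{k=1}^\infty t_{b_k}\prod_{j=1}^{k-1}r_{b_1\ldots b_j},\qquad F=\Pi(\{1,2\}^\N),
\]
and for $g:\N\to[0,\infty)$ with $g(n)=o(2^n)$ let
\[
W(\b,g)=\left\{x\in\R:|x-\Pi(\a\b)|\le 2^{-|\a|}g(|\a|)\text{ for i.m. }\a\right\}\subset F.
\]
Here $|\a|$ is the length of $\a$, and i.m.\ abbreviates infinitely many.

\begin{theorem}\label{thm:intro}
The set $F$ almost surely has positive Lebesgue measure. For each $\b$ and $g$, almost surely $W(\b,g)$ has zero or full Lebesgue measure in $F$ according to the convergence or divergence of
\[
\sum_n g(n)\ \text{ if }\lambda<\log2,\qquad
\sum_n\frac{g(n)}{n^{1/2}}\ \text{ if }\lambda=\log 2,\qquad
\sum_n\frac{g(n)^\beta\theta^n}{n^{3/2}}\ \text{ if }\lambda>\log2,
\]
where $\beta,\theta\in(0,1)$ depend only on the interval $[r_1,r_2]$. If $\lambda<\log 2$, then one event of probability one serves for all $\b$ and $g$.
\end{theorem}

\section{Background}
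We briefly describe the earlier work on which this paper builds.

\subsection{Diophantine approximation and iterated function systems}
For decreasing $\Psi:\N\to[0,\infty)$, the set of $x$ with $|x-p/q|\le\Psi(q)$ for i.m.\ $(p,q)$ is null or full according to the convergence or divergence of $\sum q\Psi(q)$. See \cite{BDV} for this theorem of Khintchine and for the general theory of such limsup sets.

For an iterated function system one replaces the rationals by the images of a base point under compositions of the maps. Baker proved a Khintchine theorem of this kind for conformal systems with the open set condition \cite{Bak1}. In \cite{Bak2} he treated typical members of parameterised families of overlapping systems. There the general conclusion is positive measure, and the rate $g$ is taken from the class
\[
G=\bigcup_{0<\eps<1}\Big\{g:\sum_{n\in B}g(n)=\infty\text{ whenever }B\subset\N\text{ has upper density greater than }1-\eps\Big\}.
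\]
This class contains $1/n$. It contains no function that is $o(1/n)$, as one sees by taking $B=\bigcup_k[n_k,kn_k]$ with $n_k$ growing quickly. Baker and Koivusalo \cite{BK} proved related positive measure results for shrinking targets and recurrence in affine systems with typical translations. Daviaud \cite{Dav} studied the Hausdorff dimension of shrinking target sets with overlaps.

\subsection{Random models}
The random recursive model goes back to Falconer \cite{Fal} and Graf \cite{Graf}. Overlapping random attractors were studied in \cite{JPS,Koi,PSS}, and more recently interior points were found for random self-similar sets on the line in \cite{BR,DSSS}. B\'ar\'any, K\"aenm\"aki and Rams \cite{BKR} proved that sponges with random diagonal matrices have positive measure when the expected sum of the absolute determinants exceeds one. To our knowledge the strongest Khintchine type result for the random recursive model is still that of \cite{BT}, which we recall in Section~\ref{sec:statements}.

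The exponents $1/2$ and $3/2$ in Theorem~\ref{thm:intro} come from branching random walks. The first is that of the critical additive martingale \cite{HS,AS2}. The second is that of the minimal position \cite{HS,AS1}, and our third series is the counterpart of Hu's integral test \cite{Hu} for the lower limits of that position. The many-to-one formula and the use of barriers in Section~\ref{sec:bern} are taken from this theory.\\

\noindent\textbf{Notation.} The symbols $\ll$ and $\asymp$ denote inequality and equality up to positive multiplicative constants. Lebesgue measure is $\L$, balls are closed, and $s^+=\max\{s,0\}$. We write $\a|_j$ for the prefix of $\a$ of length $j$, $\u\preceq\a$ if $\u$ is a prefix of $\a$, and $\a\wedge\a'$ for the longest common prefix.

\section{The random model and statements of results}
We use the model of \cite{BT}. Let $\A$ be an alphabet of $N\ge2$ letters and $\A^*=\bigcup_{n\ge1}\A^n$. A random iterated function system (RIFS) consists of distinct vectors $t_i\in\R^d$ and Borel probability measures $\eta_i$, for $i\in\A$. Each $\eta_i$ is carried by a set $\Omega_i$ of invertible $d\times d$ matrices of norm at most $\varrho<1$. We put $\delta=\min_{i\ne j}|t_i-t_j|$.

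A realisation is a family $\omega=(A_\a)_{\a\in\A^*}$ of independent matrices, where $A_\a$ has law $\eta_i$ if $\a$ ends in $i$. Its law is $\eta$, and $\E$ denotes expectation. For $\a=a_1\ldots a_n$ let
\[
f_\a(x)=A_\a x+t_{a_n},\qquad \phi_\a=f_{\a|_1}\circ\cdots\circ f_{\a|_n},\qquad D_\a=\prod_{j=1}^n|\Det A_{\a|_j}|.
\]
For the empty word, $\phi_\varnothing$ is the identity and $D_\varnothing=1$. The projection and the attractor are
\[
\Pi_\omega(\c)=\lim_{n\to\infty}\phi_{\c|_n}(0),\qquad F_\omega=\Pi_\omega(\A^\N).
\]
For $\b\in\A^\N$ and $\Psi:\A^*\to[0,\infty)$ we study
\[
W_\omega(\b,\Psi)=\{x\in\R^d:|x-\Pi_\omega(\a\b)|\le\Psi(\a)\text{ for i.m. }\a\in\A^*\}.
\]

\subsection{Limsup sets defined by a measure}
Let $\m$ be an ergodic shift invariant probability measure on $\A^\N$ with entropy $h(\m)$, and write $\m[\a]$ for the measure of the cylinder $[\a]$. The Lyapunov exponent is
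\[
\lambda(\eta,\m)=-\sum_{i:\,\m[i]>0}\m[i]\,\E\log D_i\in(0,\infty].
\]
We call $\m$ \emph{slowly decaying} if
\[
c_\m=\inf\{\m[\a i]/\m[\a]:\a\in\A^*,\ i\in\A,\ \m[\a i]>0\}>0.
\]
In that case let $L_{\m,n}=\{\a:\m[\a]\le c_\m^n<\m[\a|_{|\a|-1}]\}$, and for $g:\N\to[0,\infty)$ let
\[
U_\omega(\b,\m,g)=\limsup_{n\to\infty}\bigcup_{\a\in L_{\m,n}}B\big(\Pi_\omega(\a\b),(\m[\a]g(n))^{1/d}\big).
\]
A function $\Psi$ is \emph{equivalent} to $(\m,g)$ if $\Psi(\a)\asymp(\m[\a]g(n))^{1/d}$ for all $n$ and $\a\in L_{\m,n}$. Finally, $\mu_\omega$ is the image of $\m$ under $\Pi_\omega$.

\subsection{Statement of results}\label{sec:statements}
The RIFS is \emph{non-singular} if there is $C$ such that
\[
\eta_i(A:Ax\in B(y,r))\le Cr^d
\]
for all $i\in\A$, $x\in\bigcup_\omega F_\omega$, $y\in\R^d$ and $r>0$. It is \emph{distantly non-singular} if this is required only for $y\notin B(0,\delta/8)$. As in \cite{BT}, we assume throughout that one of the following holds.
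\begin{itemize}
\item[A.] Every $\Omega_i$ consists of similarities and the RIFS is distantly non-singular.
\item[B.] The RIFS is non-singular.
\end{itemize}
Some statements also use the moment condition
\begin{equation}\label{eq:moment}
\E D_i^{-s}<\infty\quad\text{for some }s>0\text{ and all }i\in\A.
\end{equation}
The main theorem of \cite{BT} assumes \eqref{eq:moment} and $h(\m)>\lambda(\eta,\m)$. It asserts that for each $\b$, almost surely $\L(U_\omega(\b,\m,g))>0$ for all $g\in G$, and likewise for $W_\omega(\b,\Psi)$ when $\Psi$ is equivalent to $(\m,g)$. Our first result replaces $G$ by the class of all divergent $g$ and gives full measure. It is also uniform in $\b$, and it does not need \eqref{eq:moment}.

\begin{theorem}\label{thm:main}
Let a RIFS satisfy A or B, and let $\m$ be a slowly decaying ergodic shift invariant probability measure with $h(\m)>\lambda(\eta,\m)$. For $\eta$-almost every $\omega$, the measure $\mu_\omega$ is absolutely continuous, and the following hold for every $\b\in\A^\N$ and every $g:\N\to[0,\infty)$.
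\begin{enumerate}
\item If $\sum g(n)<\infty$, then $U_\omega(\b,\m,g)$ is Lebesgue null.
\item If $\sum g(n)=\infty$, then $U_\omega(\b,\m,g)$ has full $\mu_\omega$-measure, and hence positive Lebesgue measure. The same is true of $W_\omega(\b,\Psi)$ for every $\Psi$ equivalent to $(\m,g)$.
\end{enumerate}
If in addition $\m[i\a]\gg\m[\a]$ for all $i$ and $\a$, then almost surely $\mu_\omega$ is equivalent to $\L|_{F_\omega}$, so the sets in Statement 2 contain Lebesgue almost every point of $F_\omega$.
\end{theorem}

The additional condition holds for fully supported Bernoulli measures and for Gibbs measures of H\"older potentials.

Our second result drops the entropy assumption for Bernoulli measures. Let $(p_i)$ be a probability vector with positive entries, let $p_\a=\prod_jp_{a_j}$, and let $h$ and $\lambda$ be the entropy and Lyapunov exponent of the associated Bernoulli measure. Assume \eqref{eq:moment} and put
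\[
M(t)=\sum_{i\in\A}p_i^t\,\E D_i^{1-t}.
\]
Suppose that $M(0)=\sum_i\E D_i>1$. By Corollary~\ref{cor:measure} below, $F_\omega$ is null otherwise. As $\log M$ is convex and analytic, the function $t(\log M)'(t)-\log M(t)$ is analytic and non-decreasing on $[0,1]$. Its values at the endpoints are $-\log M(0)<0$ and $\lambda-h$. If $h<\lambda$ it therefore has a unique zero $\beta\in(0,1)$. This $\beta$ is the unique minimiser of $M(t)^{1/t}$ on $(0,1]$, so $M(\beta)<1$. If $h\ge\lambda$ we set $\beta=1$, so that $M(\beta)=1$. Define
\begin{equation}\label{eq:series}
\Sigma(g)=\sum_{n=1}^\infty\frac{g(n)^\beta M(\beta)^n}{n^\zeta},\qquad
\zeta=\begin{cases}0&\text{if }h>\lambda,\\ 1/2&\text{if }h=\lambda,\\ 3/2&\text{if }h<\lambda.\end{cases}
\end{equation}

\begin{theorem}\label{thm:bern}
Let a RIFS satisfy A or B, together with \eqref{eq:moment} and $\sum_i\E D_i>1$. Let $\b\in\A^\N$, and let $g:\N\to[0,\infty)$ be such that $\Psi(\a)=(p_\a g(|\a|))^{1/d}$ tends to zero as $|\a|\to\infty$.
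\begin{enumerate}
\item If $\Sigma(g)=\infty$, then almost surely $\L(F_\omega\setminus W_\omega(\b,\Psi))=0$.
\item If $\Sigma(g)<\infty$, then almost surely $\L(W_\omega(\b,\Psi))=0$, provided that $h\ge\lambda$, or A holds, or $g(n)\le e^{o(n)}$.
\end{enumerate}
\end{theorem}

Example~\ref{ex:affine} shows that the proviso in Statement 2 cannot be removed. We also obtain the exact criterion for the attractor to have positive measure.

\begin{corollary}\label{cor:measure}
Let a RIFS satisfy A or B, together with \eqref{eq:moment}. If $\sum_i\E D_i>1$, then $\L(F_\omega)>0$ almost surely. Otherwise $\L(F_\omega)=0$ almost surely.
\end{corollary}

Section~\ref{sec:tech} collects our tools. The three results above are proved in Sections \ref{sec:main}, \ref{sec:bern} and \ref{sec:cor}. Section~\ref{sec:ex} contains examples, including the deduction of Theorem~\ref{thm:intro}, and Section~\ref{sec:final} contains closing remarks.

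\section{Technical results}\label{sec:tech}
Let $\F_k$ be the $\sigma$-algebra generated by the $A_\a$ with $|\a|\le k$. For a word $\u$, the realisation $\omega^\u=(A_{\u\a})_{\a\in\A^*}$ has law $\eta$ and is independent of $\F_{|\u|}$, and $\Pi_\omega(\u\c)=\phi_\u(\Pi_{\omega^\u}(\c))$.

After discarding a null set we may assume that $\Omega_i$ lies in the support of $\eta_i$. Let $K$ be the closure of $\bigcup_\omega F_\omega$. This set is compact, and $AK+t_i\subset K$ for $A\in\Omega_i$. If an open set $O$ meets $K$, then
\begin{equation}\label{eq:support}
\eta(\phi_\v(K)\subset O)>0\quad\text{for some word }\v.
\end{equation}
Under either assumption there is $C$ such that
\begin{equation}\label{eq:density}
\eta_i(A:Ax\in E)\le C\L(E)\quad\text{for all }x\in K\text{ and Borel }E\subset\{y:|y|>\delta/8\}.
\end{equation}
Under B this holds for all Borel $E$. Indeed, for $x\in\bigcup_\omega F_\omega$ it follows by covering $E$ with balls, and it passes to the closure by weak convergence.

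\subsection{Transversality estimates}
The following is a conditional form of the transversality lemma of \cite{BT}, with the same proof.

\begin{lemma}\label{lem:trans}
Let $\v$ be a possibly empty word, let $i\ne j$ be letters, and let $\c,\c'\in\A^\N$. Let $B$ and $B'$ be balls of fixed radii centred at $\Pi_\omega(\v i\c)$ and $\Pi_\omega(\v j\c')$. Conditionally on all matrices except $A_{\v i}$ and $A_{\v j}$, the expectation of $\L(B\cap B')$ is
\[
\ll\min\{1,\L(B)/D_\v\}\,\L(B').
\]
\end{lemma}
\begin{proof}
The intersection has measure at most that of the smaller ball, and it is empty unless the centres are within twice the larger radius. So it suffices to show that the centres are within distance $r$ with conditional probability $\ll r^d/D_\v$. This event says that
\[
t_i-t_j+A_{\v i}z-A_{\v j}z'\in E,
\]
where $z,z'\in K$ are fixed and $E$ is a fixed ellipsoid centred at $0$ of volume $\asymp r^d/D_\v$. Under B we apply \eqref{eq:density} to $A_{\v i}z$. Under A the set $E$ is a ball, and the bound is trivial unless its radius is less than $\delta/2$. In that case the event forces one of $A_{\v i}z$ and $A_{\v j}z'$ to have norm greater than $\delta/4$, and we apply \eqref{eq:density} to that vector with the other held fixed.
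\end{proof}

\subsection{Regular times}
Let $\a\in\A^n$ and $x\in\phi_\a(K)$. Put $y_j=\phi_{\a|_j}^{-1}(x)\in K$, so that $y_j=A_{\a|_{j+1}}y_{j+1}+t_{a_{j+1}}$. We call $j\in\{0,\ldots,n-1\}$ a \emph{regular time} for $(\a,x)$ if $|y_j-t_{a_{j+1}}|>\delta/4$. The regular times of $\c\in\A^\N$ are those of the pairs $(\c|_n,\Pi_\omega(\c))$. At these times \eqref{eq:density} is available.

\begin{lemma}\label{lem:regular}
There is $\gamma>0$ such that for every $\omega$ and Lebesgue almost every $x$, each $\c\in\Pi_\omega^{-1}(x)$ has at least $\gamma n$ regular times less than $n$, for all large $n$.
\end{lemma}
\begin{proof}
The balls $B_i=B(t_i,\delta/4)$ have diameter $\delta/2$ and are at least $\delta/2$ apart. So if a segment $I$ meets two or more of them, then $\sum_i|I\cap B_i|\le\frac23|I|$. Fix $s\in(0,1)$ with $N^{1-s}(2/3)^s\le1$. By H\"older's inequality, every segment satisfies
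\begin{equation}\label{eq:segment}
\sum_i|I\cap B_i|^s\le|I|^s.
\end{equation}
Let $I_0$ be a chord of a fixed ball containing $K$. For $\a\in\A^n$ and $J\subset\{0,\ldots,n-1\}$ consider the segment
\[
I(\a,J)=\{x\in I_0:\phi_{\a|_j}^{-1}(x)\in B_{a_{j+1}}\text{ for all }j<n\text{ with }j\notin J\}.
\]
Affine maps preserve ratios of lengths on a line. Hence \eqref{eq:segment} and induction on $n$ give, for any $\tau\in(0,1)$,
\[
\sum_{\a,J}\tau^{\#J}|I(\a,J)|^s\le(1+N\tau)^n|I_0|^s.
\]
Let $X_n$ be the set of $x$ such that, for some $\a\in\A^n$ with $x\in\phi_\a(K)$, the pair $(\a,x)$ has fewer than $\gamma n$ regular times. The sets $I(\a,J)\cap\phi_\a(K)$ with $\#J<\gamma n$ cover $X_n\cap I_0$, and each has length $\ll|I(\a,J)|^s\varrho^{(1-s)n}$. By Fubini's theorem,
\[
\L(X_n)\ll\big(\tau^{-\gamma}(1+N\tau)\varrho^{1-s}\big)^n.
\]
Choose $\tau$ and then $\gamma$ so small that this is summable, and apply the Borel--Cantelli lemma.
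\end{proof}

Fix a continuous $\chi:\R^d\to[0,1]$ which vanishes for $|y|\le\delta/6$ and equals one for $|y|\ge\delta/4$. Define kernels on $K$ by
\[
P_i(x,E)=\int\one_E(Ax+t_i)\,d\eta_i(A),\qquad R_i(x,E)=\int\chi(Ax)\one_E(Ax+t_i)\,d\eta_i(A).
\]
We let them act on measures, so $P_i\nu=\int P_i(x,\cdot)\,d\nu(x)$. The operators $P_i$, $R_i$ and $P_i-R_i$ are positive and weakly continuous, do not increase mass, and preserve absolute continuity. By \eqref{eq:density},
\begin{equation}\label{eq:R}
R_i(x,\cdot)\le C\L|_K\quad\text{for all }x\in K.
\end{equation}
Put $P_\v=P_{v_1}\cdots P_{v_n}$, so that $P_\v\delta_x$ is the law of $\phi_\v(x)$. Using the total variation norm, let
\[
\osc(\v)=\sup_{x,x'\in K}\|P_\v\delta_x-P_\v\delta_{x'}\|.
\]
The next lemma adapts the classical fact that a product of two strong Feller kernels is continuous in total variation; see \cite{Rev}.

\begin{lemma}\label{lem:osc}
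If $\c\in\A^\N$ almost surely has at least two regular times, then $\osc(\c|_n)\to0$.
\end{lemma}
\begin{proof}
Fix $k$ and expand $P_{\c|_k}$ using $P_i=R_i+(P_i-R_i)$. Write $P_{\c|_k}=P'+P''$, where $P'$ collects the terms with at least two factors of the form $R_i$.

We claim that $P'$ maps weakly convergent sequences of probability measures to norm convergent ones. Each of its terms has the form $Q_1R_jQ_2R_iQ_3$, where the $Q$'s are products of the operators above. After $R_iQ_3$ has been applied, the measures converge weakly and have uniformly bounded densities. These densities therefore converge weakly in $L^1(K)$. The operator $Q_2$ is bounded on $L^1(K)$, so it preserves this convergence. By \eqref{eq:R}, $R_j$ has a bounded integral kernel, so its outputs converge pointwise and boundedly, and thus in $L^1(K)$. Finally $Q_1$ preserves norm convergence. This proves the claim.

Let $x_n\in K$ be arbitrary. The measures $\nu_n=P_{c_{k+1}\ldots c_n}\delta_{x_n}$ converge weakly to the law $\nu$ of $\Pi_\omega(c_{k+1}c_{k+2}\ldots)$. Hence
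\[
\limsup_n\|P_{\c|_n}\delta_{x_n}-P_{\c|_k}\nu\|\le2\|P''\nu\|.
\]
The measure $P_{\c|_k}\nu$ is the law of $\Pi_\omega(\c)$ and does not depend on $k$. Since $\chi=1$ at regular times, $\|P''\nu\|$ is at most the probability that $\c$ has fewer than two regular times less than $k$. Now let $k\to\infty$.
\end{proof}

\subsection{From positive measure to full measure}
An absolutely continuous self-similar measure is equivalent to Lebesgue measure on its support \cite{MS,PSchS}. The usual proof rests on the Lebesgue density theorem, which does not apply to the eccentric cylinders of an affine system. We use the kernels $R_i$ instead.

\begin{proposition}\label{prop:full}
For each word $\u$, including the empty word, let $W^\u\subset K$ be a jointly measurable random set depending only on $\omega^\u$. Suppose that $\inf_\u\E\L(W^\u)>0$, and that almost surely $f_{\u i}(W^{\u i})\subset W^\u$ up to a null set, for all $\u$ and $i$. Then $\L(F_\omega\setminus W^\varnothing)=0$ almost surely.
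\end{proposition}
\begin{proof}
Put $q_\u(y)=\eta(y\in W^\u)$ and $T_iq(y)=\int q(A^{-1}(y-t_i))\,d\eta_i(A)$. Each $T_i$ is a positive bounded operator on $L^2(\R^d)$, and $q_\u\ge T_iq_{\u i}$ almost everywhere.\\

\noindent\textbf{Part 1: $q_\u$ is rarely small.} We show that for every $\theta>0$ there is $\eps>0$ with
\begin{equation}\label{eq:rare}
R_i(x,\{q_\u<\eps\})\le\theta\quad\text{for all }\u,\ i\text{ and }x\in K.
\end{equation}
Otherwise there are a letter $i$, words $\u_k$ and points $x_k\in K$ such that the sets $E_k=K\cap\{q_{\u_k}<1/k\}$ satisfy $R_i(x_k,E_k)>\theta$. Pass to a subsequence along which, weakly in $L^2(K)$, we have $\one_{E_k}\to e$ and $q_{\u_k\v}\to q^\v$ for every word $\v$. We may take $0\le e\le1$. Then $\int q^\v>0$ and $q^\v\ge T_jq^{\v j}$ for all $\v$ and $j$. If $O$ is an open set meeting $K$ and $\v$ is as in \eqref{eq:support}, it follows that
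\begin{equation}\label{eq:everywhere}
\int_Oq^i\ge\E[D_\v;\ \phi_\v(K)\subset O]\int q^{i\v}>0.
\end{equation}
For $x\in K$ let
\[
H_k(x)=\int|\Det A|\,\chi(Ax)\one_{E_k}(Ax+t_i)\,d\eta_i(A),
\]
and define $H$ in the same way with $e$ in place of $\one_{E_k}$. By \eqref{eq:R}, $H_k\to H$ pointwise, and so in $L^2(K)$. Approximating $e$ in $L^1$ by continuous functions and using \eqref{eq:R} again shows that $H$ is continuous. A change of variables gives
\[
\int q_{\u_ki}H_k\le\int_{E_k}T_iq_{\u_ki}\le\int_{E_k}q_{\u_k}\to0.
\]
Thus $\int q^iH=0$, and \eqref{eq:everywhere} implies that $H$ vanishes everywhere on $K$. Our matrices are invertible, so $\int e\,dR_i(x,\cdot)=0$ for all $x\in K$.

Let $Q$ be the union over $k$ of the sets where the density of $R_i(x_k,\cdot)$ is positive. Then $e=0$ almost everywhere on $Q$, and so $R_i(x_k,E_k)\le C\L(E_k\cap Q)\to0$. This contradiction proves \eqref{eq:rare}.\\

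\noindent\textbf{Part 2: Codings cannot stay where $q_\u$ is small.} Take $\gamma$ from Lemma~\ref{lem:regular}, choose $\theta$ with $2N\theta^{\gamma/2}<1$, and take $\eps$ from \eqref{eq:rare}. For almost every $x$ we have almost surely
\[
\eta(x\in W^\varnothing\mid\F_n)\ge\max_{|\u|=n}q_\u(\phi_\u^{-1}(x)).
\]
By L\'evy's zero-one law, the left side tends to zero almost surely on the event $x\notin W^\varnothing$.

Let $Y_n$ be the set of points $x=\phi_\a(z)$, with $\a\in\A^n$ and $z\in K$, for which at least $\gamma n/2$ regular times $j$ satisfy $q_{\a|_j}(y_j)<\eps$. By the last paragraph, Fubini's theorem and Lemma~\ref{lem:regular}, almost surely almost every point of $F_\omega\setminus W^\varnothing$ lies in $\liminf Y_n$.

For fixed $\a$ and $z$, the sequence $z=y_n,y_{n-1},\ldots,y_0$ is a Markov chain. By \eqref{eq:rare}, the conditional probability given $y_n,\ldots,y_{j+1}$ that $j$ is regular and $q_{\a|_j}(y_j)<\eps$ is at most $\theta$. Sum over $\a$ and over the possible sets of such times, and integrate over $z$. Since $D_\a\le1$, we get $\E\L(Y_n)\le(2N\theta^{\gamma/2})^n\L(K)\to0$. Fatou's lemma finishes the proof.
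\end{proof}

\subsection{General results}
The first lemma is a standard ubiquity argument; compare \cite{BDV,Bak2}. It needs no monotonicity because its hypothesis holds at every large scale.

\begin{lemma}\label{lem:ubiq}
Let $r_n=r_0c^{n/d}$ with $r_0>0$ and $0<c<1$. Let $Y_n\subset\R^d$ be finite, and let $\varphi:\R^d\to[0,1]$ be measurable. Suppose that for every ball $B$,
\[
\liminf_n\L\Big(B\cap\bigcup_{y\in Y_n}B(y,2r_n)\Big)\ge\int_B\varphi.
\]
If $\sum g(n)=\infty$, then $\limsup_n\bigcup_{y\in Y_n}B(y,g(n)^{1/d}r_n)$ contains almost every point of $\{\varphi>0\}$.
\end{lemma}
\begin{proof}
We may assume that $g\le1$. Let $B$ satisfy $\int_B\varphi>\tau\L(B)$, where $\tau>0$. Let $Y_n'$ be a maximal subset of $Y_n\cap2B$ with mutual distances greater than $2r_n$. For large $n$ we have $\tau\L(B)\ll r_n^d\#Y_n'\ll\L(B)$, with constants depending only on $d$. So $E_n=\bigcup_{y\in Y_n'}B(y,g(n)^{1/d}r_n)\subset3B$ has measure $\gg\tau g(n)\L(B)$.

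For $n\le n'$, each ball of $E_n$ meets $\ll1+g(n)r_n^d/r_{n'}^d$ balls of $E_{n'}$. Hence
\[
\L(E_n\cap E_{n'})\ll g(n')\big(c^{n'-n}+g(n)\big)\L(B).
\]
The divergence Borel--Cantelli lemma \cite{KS} now gives
\[
\L(\limsup E_n)\ge\limsup_{k}\frac{(\sum_{n\le k}\L(E_n))^2}{\sum_{n,n'\le k}\L(E_n\cap E_{n'})}\gg\tau^2\L(B).
\]
The set in the statement therefore has positive lower density at every Lebesgue point of $\varphi$ where $\varphi>0$. The Lebesgue density theorem completes the proof.
\end{proof}

Next let $(S_n)$ be a random walk started at zero whose steps have mean zero and finite positive variance. We use three known estimates. First, by \cite[(A.1), (A.2)]{AS1},
\begin{equation}\label{eq:rw1}
\sup_y\P(S_n\in[y,y+1])\ll n^{-1/2},\qquad\P(S_j\ge0\text{ for }j\le n)\asymp n^{-1/2}.
\end{equation}
Second, by \cite[Lemma 3.6]{Mal1} (see also \cite[(3.4)]{Mal2}), uniformly in $y\ge0$,
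\begin{equation}\label{eq:rw2}
\P(S_j\ge-y-2\log(1+j)\text{ for }j\le n)\ll(1+y)n^{-1/2}.
\end{equation}
Third, by \cite[Lemma A.3]{AS1}, there is $C$ such that every non-negative sequence $a_n=O(n^{1/2})$ satisfies
\begin{equation}\label{eq:rw3}
\liminf_nn^{3/2}\,\P\Big(\min_{j\le n}S_j\ge0,\ \min_{n<j\le2n}S_j\ge a_n,\ S_{2n}\le a_n+C\Big)>0.
\end{equation}

\begin{lemma}\label{lem:rw}
\begin{enumerate}
\item Uniformly in $n\ge0$, $x,y\ge0$ and $\ell\in\R$, the event
\[
\min_{j\le n}S_j\ge-x,\quad S_j\ge\ell-2\log(1+n-j)\text{ for }\tfrac{9n}{10}\le j\le n,\quad S_n-\ell\in[y,y+1]
\]
has probability $\ll(1+x)(1+y)(n+1)^{-3/2}$.
\item There is $C'$ such that, uniformly for large $n$ and $0\le\ell\le2\log n$,
\[
\P\Big(\min_{j\le n}S_j\ge0,\ \min_{2n/3<j\le n}S_j\ge\ell,\ S_n\le\ell+C'\Big)\gg n^{-3/2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For the first statement we may assume that $n\ge10$. Put $k=\lfloor n/10\rfloor$. On the event in question, for all $j\le k$,
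\[
S_j\ge-x\quad\text{and}\quad S_{n-j}-S_n\ge-y-1-2\log(1+j).
\]
These conditions concern the first $k$ and the last $k$ steps respectively, and \eqref{eq:rw2} applies to each. Given those steps, the sum of the others must lie in a prescribed unit interval, and \eqref{eq:rw1} applies.

For even $n$ the second statement follows from \eqref{eq:rw3}. The bound is uniform because $(a_n)$ is arbitrary. For odd $n$, require the first step to lie in a fixed bounded subset of $[0,\infty)$ of positive probability, and apply \eqref{eq:rw3} to the remaining steps.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Statement 1 follows from the Borel--Cantelli lemma, because $\sum_{\a\in L_{\m,n}}\m[\a]\le1$. For Statement 2 we verify the hypothesis of Lemma~\ref{lem:ubiq}.

As $\m$ is ergodic with positive entropy, it has no atoms and $c:=c_\m<1$. We discard from $L_{\m,n}$ the words of measure zero. For large $n$ the remaining cylinders partition $\A^\N$ up to a null set, and they satisfy
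\[
c^{n+1}\le\m[\a]\le c^n,\qquad|\a|\ge n-O(1).
\]
Fix $0<\eps<h(\m)-\lambda(\eta,\m)$. Call a word $\v$ \emph{light} if $\m[\v]\le e^{-\eps|\v|}D_\v$, and let
\[
H_k(\omega)=\{\c\in\A^\N:\c|_j\text{ is light for all }j\ge k\}.
\]
By the ergodic theorem for digit frequencies and the strong law of large numbers, $-\frac1j\log D_{\c|_j}\to\lambda(\eta,\m)$ for $\m\times\eta$-almost every $(\c,\omega)$. With the Shannon--McMillan--Breiman theorem, this shows that $\m(H_k)\uparrow1$ almost surely. Also, for every $\omega$,
\begin{equation}\label{eq:light}
\sum_{|\v|\ge k,\ \v\text{ light}}\frac{\m[\v]^2}{D_\v}\le\sum_{j\ge k}e^{-\eps j}\ll e^{-\eps k}.
\end{equation}
Write $\psi_r=\one_{B(0,r)}/\L(B(0,r))$.

\begin{lemma}\label{lem:ac}
Almost surely $\mu_\omega$ is absolutely continuous. Moreover $\int\osc(\c|_k)\,d\m(\c)\to0$ as $k\to\infty$.
\end{lemma}
\begin{proof}
Fix $\u\in\A^k$, and let $\nu$ be the image under $\Pi_\omega$ of $\m$ restricted to $H_k\cap[\u]$. Expand $\|\nu*\psi_r\|_2^2$ as an integral over pairs of sequences. Keep only the condition that their common prefix is light and has length at least $k$. Lemma~\ref{lem:trans} and \eqref{eq:light} then give $\E\|\nu*\psi_r\|_2^2\ll1$. By Fatou's lemma and weak compactness, $\nu$ almost surely has a density in $L^2$. Summing over $\u$ and letting $k\to\infty$ proves the first assertion.

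It follows from this and Lemma~\ref{lem:regular} that $\m$-almost every $\c$ almost surely has infinitely many regular times. Lemma~\ref{lem:osc} and bounded convergence give the second assertion.
\end{proof}

Let $\xi_\omega$ be a jointly measurable version of the density of $\mu_\omega$, and define $r_n$ by $\L(B(0,r_n))=c^n$.

\begin{proposition}\label{prop:ubiq}
Almost surely, for every $\b\in\A^\N$ and every ball $B$,
\[
\liminf_n\L\Big(B\cap\bigcup_{\a\in L_{\m,n}}B(\Pi_\omega(\a\b),2r_n)\Big)\ge\int_B(1-e^{-\xi_\omega}).
\]
\end{proposition}
\begin{proof}
Balls with rational centre and radius suffice, so we may fix $B$. For the moment also fix $\b$ and a large $n$, and put $k=\lfloor n/3\rfloor$. Call $\a\in L_{\m,n}$ \emph{good} if all its prefixes of length at least $k$ are light. Let $B_\a=B(\Pi_\omega(\a\b),r_n)$, and define
\[
E_\u=\bigcup_{\a\succeq\u,\ \a\text{ good}}B_\a\quad(\u\in\A^k),\qquad E=\bigcup_{\u\in\A^k}E_\u,\qquad Z=\sum_{\a\text{ good}}\frac{\m[\a]}{c^n}\one_{B_\a}.
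\]

\noindent\textbf{Part 1: The conditional mean.} Let $\a\in L_{\m,n}$ and $\c\in[\a]$. Since $|\a|\ge2k$, the conditional laws of $\Pi_\omega(\a\b)$ and $\Pi_\omega(\c)$ given $\F_k$ are both images under $\phi_{\c|_k}$ of measures of the form $P_{c_{k+1}\ldots c_{2k}}\nu$, with $\nu$ a probability measure on $K$. They therefore differ in norm by at most $\osc(c_{k+1}\ldots c_{2k})$.

We integrate this over $\c$, use the invariance of $\m$, and convolve with $\psi_{r_n}$. The words that are not good have cylinders disjoint from $H_k$, so we obtain
\begin{align*}
\big\|\E[Z\mid\F_k]-\xi_\omega\big\|_1\le{}&\E[1-\m(H_k)\mid\F_k]+\int\osc(\c|_k)\,d\m(\c)\\
&+\big\|\E[\xi_\omega\mid\F_k]-\xi_\omega\big\|_1+\|\xi_\omega*\psi_{r_n}-\xi_\omega\|_1.
\end{align*}
Call the right side $\Delta_n$. It does not depend on $\b$, and it tends to zero almost surely. Indeed, the first term is a non-negative supermartingale in $k$ whose mean tends to zero. The second is covered by Lemma~\ref{lem:ac}. For the third, apply martingale convergence at almost every point of $\R^d$ and then Scheff\'e's lemma. The fourth tends to zero because $\xi_\omega\in L^1$.

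Since $\m[\a]\le c^n$, we have
\[
Z\le\sum_\u\one_{E_\u}+\sum\one_{B_\a\cap B_{\a'}},
\]
where the last sum is over distinct good words with $|\a\wedge\a'|\ge k$. By Lemma~\ref{lem:trans} and \eqref{eq:light}, the integral of that sum has conditional expectation $\ll e^{-\eps k}$. Given $\F_k$, the sets $E_\u$ are independent, so
\[
\eta(x\in E\mid\F_k)\ge1-\exp\Big(-\sum_\u\eta(x\in E_\u\mid\F_k)\Big).
\]
The function $1-e^{-t}$ is increasing and $1$-Lipschitz on $[0,\infty)$. Combining these estimates gives
\begin{equation}\label{eq:mean}
\E[\L(B\cap E)\mid\F_k]\ge\int_B(1-e^{-\xi_\omega})-\Delta_n-O(e^{-\eps k}).
\end{equation}

\noindent\textbf{Part 2: Concentration.} McDiarmid's inequality \cite{McD} concerns a function of independent variables which changes by at most $d_j$ when the $j$th variable is changed. It says that the function falls below its mean by $t$ or more with probability at most $\exp(-2t^2/\sum d_j^2)$.

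Given $\F_k$, the quantity $\L(B\cap E)$ is a function of the independent variables $\omega^\u$, $\u\in\A^k$. We always have $\L(E_\u)\le\m[\u]/c$, and $E_\u$ is empty unless $\m[\u]\le e^{-\eps k}$. So we can take $\sum d_j^2\le c^{-2}e^{-\eps k}$, and
\begin{equation}\label{eq:conc}
\eta\Big(\L(B\cap E)\le\E[\L(B\cap E)\mid\F_k]-\frac1n\Big)\le\exp(-2c^2n^{-2}e^{\eps k}).
\end{equation}

Fix an integer $J$ with $\varrho^J<c^{1/d}$. Let $\mathcal B_n\subset\A^\N$ contain one point from each cylinder of length $Jn$. The right side of \eqref{eq:conc} is still summable after multiplication by $\#\mathcal B_n=N^{Jn}$. By the Borel--Cantelli lemma and \eqref{eq:mean}, almost surely
\[
\L(B\cap E)\ge\int_B(1-e^{-\xi_\omega})-o(1)\quad\text{uniformly for }\b\in\mathcal B_n.
\]
Replacing an arbitrary $\b$ by its representative in $\mathcal B_n$ moves each $\Pi_\omega(\a\b)$ by at most $\varrho^{Jn}\diam K$. This is less than $r_n$ for large $n$, and the proposition follows.
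\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\omega$ as in Proposition~\ref{prop:ubiq}, any $\b$, and any $g$ with divergent sum. Apply Lemma~\ref{lem:ubiq} with $Y_n=\{\Pi_\omega(\a\b):\a\in L_{\m,n}\}$, with $\varphi=1-e^{-\xi_\omega}$, and with a small constant multiple of $g$. Since $\m[\a]\asymp r_n^d$, the set $U_\omega(\b,\m,g)$ contains almost every point of $\{\xi_\omega>0\}$. If $\Psi$ is equivalent to $(\m,g)$, the same argument applies to $W_\omega(\b,\Psi)$. This proves Statement 2.

If $\m[i\a]\gg\m[\a]$, then $\mu_\omega$ dominates a positive multiple of the image of $\mu_{\omega^i}$ under $f_i$. So Proposition~\ref{prop:full} applies to $W^\u=K\cap\{\xi_{\omega^\u}>0\}$. It shows that $\xi_\omega>0$ almost everywhere on $F_\omega$.
\end{proof}

\section{Proof of Theorem \ref{thm:bern}}\label{sec:bern}
In this section implied constants depend only on the RIFS and on $(p_i)$, unless we indicate otherwise. Put
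\[
w_i=p_iM(\beta)^{-1/\beta},\qquad w_*=\max_iw_i,\qquad\Gamma_n=g(n)^\beta M(\beta)^n,\qquad\kappa=1/\beta-1.
\]
For a word $\a$ let $w_\a=\prod_jw_{a_j}$ and $B_\a=B(\Pi_\omega(\a\b),\Psi(\a))$, and define
\[
V(\a)=\beta\log\frac{D_\a}{w_\a},\qquad\pi_\a=D_\a^{1-\beta}w_\a^\beta=D_\a e^{-V(\a)}=w_\a e^{\kappa V(\a)}.
\]
Then $\Psi(\a)^d=w_\a\Gamma_{|\a|}^{1/\beta}$ and $\Sigma(g)=\sum\Gamma_nn^{-\zeta}$.

Since $\sum_i\E\pi_i=1$, there is a random walk $(S_n)$ started at zero with $\E f(S_1)=\sum_i\E[\pi_if(V(i))]$. Independence gives the many-to-one formula: for non-negative $f$,
\begin{equation}\label{eq:mto}
\E\sum_{|\a|=n}\pi_\a f\big(V(\a|_1),\ldots,V(\a|_n)\big)=\E f(S_1,\ldots,S_n).
\end{equation}
We have $\E e^{-tS_1}=M(\beta(1+t))/M(\beta)^{1+t}$, which is finite for small $|t|$ by \eqref{eq:moment}. Differentiating shows that $\E S_1=h-\lambda>0$ if $h>\lambda$, and $\E S_1=0$ if $h\le\lambda$. In the latter case the variance is positive, since otherwise $M(t)=M(\beta)^{t/\beta}$, contrary to $M(0)>1$.

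In all three cases, for each $\eps>0$,
\begin{equation}\label{eq:green}
\E\Big[(1+S_k)^2e^{-\eps S_k};\ \min_{j\le k}S_j\ge0\Big]\ll_\eps(k+1)^{-3/2}.
\end{equation}
For $h\le\lambda$ this follows from Lemma~\ref{lem:rw}. For $h>\lambda$ the left side is $\ll\E e^{-tS_k}$ for a small $t>0$, and this decays exponentially.

\subsection{The divergence case}
\begin{proposition}\label{prop:positive}
There is $c_0>0$, independent of $\b$ and $g$, such that $\E\L(W_\omega(\b,\Psi))\ge c_0$ whenever $\Psi\to0$ and $\Sigma(g)=\infty$.
\end{proposition}
\begin{proof}
First note that $w_*<1$. This is clear if $\beta=1$. If $\beta<1$, then $\Gamma_n$ is unbounded, while $w_*^n\Gamma_n^{1/\beta}=\max_{|\a|=n}\Psi(\a)^d\to0$.

Decreasing $g$ while keeping the series divergent, we may assume that $\tau_n:=\Gamma_nn^{-\zeta}\le1$. If $\zeta=3/2$ we may also assume that each $\Gamma_n$ is zero or at least one. Given a large $n_0$, choose a finite set $I$ of integers $n\ge n_0$ with $\Gamma_n>0$ and $1\le\sum_{n\in I}\tau_n\le2$. For $n\in I$ put $\ell_n=\log\Gamma_n$ and
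\[
z_n(k)=\begin{cases}\ell_n&\text{if }\zeta=3/2\text{ and }k>2n/3,\\0&\text{otherwise.}\end{cases}
\]
This barrier is non-negative and non-decreasing in $k$. Call a word $\v$ of length at most $n$ \emph{$n$-good} if $V(\v|_j)\ge z_n(j)$ for all $j\le|\v|$. Let
\[
Z=\sum_{n\in I}\ \sum_{|\a|=n,\ \a\ n\text{-good}}\one_{B_\a}.
\]
We will show that $\E\int Z\gg1$ and $\E\int Z^2\ll1$. The Cauchy--Schwarz inequality then gives $\E\L(\bigcup_{|\a|\ge n_0}B_\a)\gg1$. These unions lie in a fixed bounded set, so the proposition follows on letting $n_0\to\infty$.\\

\noindent\textbf{Part 1: First moments.} For $0\le k\le n$ and $s\in\R$ let
\begin{align*}
u_n(k,s)&=\E\big[e^{-\kappa(s+S_{n-k}-\ell_n)};\ s+S_j\ge z_n(k+j)\text{ for }0\le j\le n-k\big],\\
\bar u_n(k,s)&=\big(1+(s-z_n(k))^+\big)(n-k+1)^{-\zeta}.
\end{align*}
Then
\begin{equation}\label{eq:u}
u_n(k,s)\ll\bar u_n(k,s),\qquad u_n(0,0)\gg n^{-\zeta}.
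\end{equation}
If $\zeta=0$, then $\kappa=0$, and a walk with positive drift stays non-negative with positive probability. If $\zeta=1/2$, then $\kappa=0$, and we use \eqref{eq:rw1} and \eqref{eq:rw2}. If $\zeta=3/2$, then $\kappa>0$, and we use Lemma~\ref{lem:rw}. For the upper bound we apply it to $n-k$ steps with $x=s-z_n(k)$ and $\ell=\ell_n-s$, and sum over integers $y\ge0$.

By \eqref{eq:mto} and \eqref{eq:u},
\begin{equation}\label{eq:first}
\E\sum_{|\a|=n,\ \a\ n\text{-good}}\Psi(\a)^d=\Gamma_nu_n(0,0)\asymp\tau_n.
\end{equation}
So $\E\int Z\asymp1$, which also bounds the diagonal terms of $\E\int Z^2$.

The increments of $V$ are at most $C_0=\max_i(-\beta\log w_i)$. From the definition of $\bar u_n$,
\begin{equation}\label{eq:shift}
\bar u_n(k+j,s')\ll(1+j)^{5/2}\bar u_n(k,s)\quad\text{if }0\le j\le n-k\text{ and }s'\le s+C_0j.
\end{equation}

To apply Lemma~\ref{lem:trans} we need a goodness condition that does not involve the two matrices at which a pair of words separates. Let $|\v|=k<n$ and $i\in\A$. Let $\mathcal D_n(\v,i)$ be the set of words $\a\succeq\v i$ of length $n$ that are $n$-good when $|\Det A_{\v i}|$ is replaced by $1$. This set contains every $n$-good extension of $\v i$ of length $n$. It depends only on $\F_k$ and $\omega^{\v i}$, and it is empty unless $\v$ is $n$-good. For $n$-good $\v$, put $s'=V(\v)-\beta\log w_i$. Then \eqref{eq:mto}, \eqref{eq:u} and \eqref{eq:shift} give
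\begin{equation}\label{eq:desc}
\E\Big[\sum_{\a\in\mathcal D_n(\v,i)}\Psi(\a)^d\ \Big|\ \F_k\Big]=w_{\v i}e^{\kappa s'}\Gamma_nu_n(k+1,s')\ll\pi_\v\Gamma_n\bar u_n(k,V(\v)).
\end{equation}

It remains to sum $\E\L(B_\a\cap B_{\a'})$ over distinct good words $\a,\a'$ of lengths $n\le n'$ in $I$. We call a contribution \emph{acceptable} if it is
\[
\ll\tau_n\tau_{n'}+(\tau_n+\tau_{n'})(1+n'-n)^{-3/2}.
\]
Acceptable contributions have a bounded sum over $n,n'\in I$.\\

\noindent\textbf{Part 2: Neither word is a prefix of the other.} Let $\v=\a\wedge\a'$ have length $k<n$. We enlarge the range of summation to the sets $\mathcal D_n(\v,i)\times\mathcal D_{n'}(\v,j)$ with $i\ne j$ and apply Lemma~\ref{lem:trans}. The two factors are independent given $\F_k$, so we may then use \eqref{eq:desc} for each. Since $\pi_\v^2/D_\v=\pi_\v e^{-V(\v)}$, formula \eqref{eq:mto} bounds the contribution by a constant times
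\begin{equation}\label{eq:pairs}
\Gamma_n\Gamma_{n'}\sum_{k<n}\E\big[e^{-S_k}\bar u_n(k,S_k)\bar u_{n'}(k,S_k);\ S_j\ge\max\{z_n(j),z_{n'}(j)\}\text{ for }j\le k\big].
\end{equation}
Suppose that $\zeta\le1/2$. By \eqref{eq:green} and the inequality $(n-k)/(n'-k)\le n/n'$, this is
\[
\ll\Gamma_n\Gamma_{n'}(n/n')^\zeta\sum_{k<n}(k+1)^{-3/2}(n-k)^{-2\zeta}\ll\tau_n\tau_{n'}.
\]

Suppose that $\zeta=3/2$. By \eqref{eq:green}, the terms with $k<3n'/4$ contribute
\[
\ll\Gamma_n\tau_{n'}\sum_{k<n}(k+1)^{-3/2}(n-k)^{-3/2}\ll\tau_n\tau_{n'}.
\]
For the other terms we have $k\asymp n\asymp n'$ and $9k/10>2n'/3$. Let $\ell^*$ and $\ell_*$ be the larger and the smaller of $\ell_n$ and $\ell_{n'}$. Lemma~\ref{lem:rw}, with $x=0$ and $\ell=\ell^*$, shows that the expectation in \eqref{eq:pairs} is
\[
\ll e^{-\ell^*}(1+\ell^*-\ell_*)\,n^{-3/2}(n-k)^{-3/2}(n'-k)^{-3/2}.
\]
Now
\begin{equation}\label{eq:max}
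\Gamma_n\Gamma_{n'}e^{-\ell^*}(1+\ell^*-\ell_*)=e^{\ell_*}(1+\ell^*-\ell_*)\le\max\{\Gamma_n,\Gamma_{n'}\},
\end{equation}
and $n'-k\ge1+n'-n$. So the sum over these $k$ is acceptable too.\\

\noindent\textbf{Part 3: $\a$ is a proper prefix of $\a'$.} First suppose that $\a'$ is a prefix of $\a\b$, so that it is determined by $\a$ and $n'$. Then
\[
\L(B_\a\cap B_{\a'})\ll\Psi(\a)^{d(1-\beta)}\Psi(\a')^{d\beta}\le w_*^{\beta(n'-n)}\frac{\Gamma_{n'}}{\Gamma_n}\Psi(\a)^d.
\]
By \eqref{eq:first} these pairs contribute $\ll w_*^{\beta(n'-n)}\Gamma_{n'}n^{-\zeta}$. The sum of this over $n<n'$ is $\ll\tau_{n'}$, which suffices.

Otherwise $\v=\a\b\wedge\a'=\a b_1\ldots b_j$ for some $0\le j<n'-n$. Fix $\a$ and $j$. By Lemma~\ref{lem:trans} and \eqref{eq:desc}, the sum over the corresponding good $\a'$ has conditional expectation, given $\F_{n+j}$,
\[
\ll\min\{1,\Psi(\a)^d/D_\v\}\,\pi_\v\Gamma_{n'}\bar u_{n'}(n+j,V(\v)).
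\]
By \eqref{eq:moment} we can fix $\eps\in(0,1/2]$ with $w_*^\beta\max_i\E D_i^{-\eps\beta}<1$. We have
\[
\min\{1,\Psi(\a)^d/D_\v\}\le(D_\a/D_\v)^{\eps\beta}e^{-\eps(V(\a)-\ell_n)},\qquad\pi_\v\le w_*^{\beta j}\pi_\a.
\]
Insert these bounds and \eqref{eq:shift}, and take the expectation given $\F_n$. By the choice of $\eps$, the sum over $j$ converges. Summing over good $\a$ by \eqref{eq:mto}, we find that the contribution is
\begin{equation}\label{eq:nested}
\ll\Gamma_{n'}\E\big[e^{-\eps(S_n-\ell_n)}\bar u_{n'}(n,S_n);\ S_j\ge z_n(j)\text{ for }j\le n\big].
\end{equation}

If $\zeta\le1/2$, then $e^{\eps\ell_n}\le n^{1/4}$. By \eqref{eq:green}, the quantity \eqref{eq:nested} is $\ll\Gamma_{n'}n^{-5/4}(n'-n)^{-\zeta}$. Its sum over $n<n'$ is again $\ll\tau_{n'}$.

If $\zeta=3/2$, then by Lemma~\ref{lem:rw} the quantity \eqref{eq:nested} is
\[
\ll\Gamma_{n'}\big(1+(\ell_n-z_{n'}(n))^+\big)n^{-3/2}(n'-n)^{-3/2}.
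\]
For $n\le2n'/3$ this is $\ll\tau_n\tau_{n'}$, because $1+\ell_n\le\Gamma_n$. For $n>2n'/3$ we have $z_{n'}(n)=\ell_{n'}$, and it is acceptable by \eqref{eq:max}. Thus $\E\int Z^2\ll1$ in every case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bern}, Statement 1]
For a word $\u$ put $\Psi^\u(\a)=\Psi(\u\a)$ and $W^\u=W_{\omega^\u}(\b,\Psi^\u)$. Since $\Psi\to0$ we have $W^\u\subset K$, and since $f_{\u i}$ is a contraction we have $f_{\u i}(W^{\u i})\subset W^\u$. The function $\Psi^\u$ corresponds to the rate $n\mapsto p_\u g(n+|\u|)$, whose series \eqref{eq:series} also diverges. Hence $\E\L(W^\u)\ge c_0$ for all $\u$, and Proposition~\ref{prop:full} applies.
\end{proof}

\subsection{The convergence case}
\begin{proof}[Proof of Theorem \ref{thm:bern}, Statement 2]
If $h>\lambda$, the volumes of the balls $B_\a$ are summable and we are done. If $h=\lambda$, convergence forces $g(n)=O(n^{1/2})$. Two cases therefore remain.\\

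\noindent\textbf{Proof when $h\le\lambda$ and $g(n)\le e^{o(n)}$.} The radii decay exponentially, so we can fix $\eps\in(0,1)$ with $\max_{|\a|=n}\Psi(\a)=o((\min_ip_i)^{\eps n})$. Let $\alpha>0$, and let $\mathcal U$ be the set of minimal words $\u$ with $D_\u<e^{-\alpha}p_\u$. Their cylinders are disjoint, so $\sum_{\u\in\mathcal U}p_\u\le1$.

When $\c$ is chosen according to the Bernoulli measure, $X_j=\log(D_{\c|_j}/p_{\c|_j})$ is a random walk whose steps have mean $h-\lambda$. Consider the words $\a\in\A^n$ with no prefix in $\mathcal U$ of length at most $\eps n$. Their balls have expected total volume
\[
\ll g(n)\,\P\Big(\min_{j\le\eps n}X_j\ge-\alpha\Big).
\]
If $h=\lambda$, then $X$ has the law of $S$, and the probability is $\ll_{\alpha,\eps}n^{-1/2}$. If $h<\lambda$, it decays exponentially by Chernoff's bound. In both cases the volumes are summable over $n$, so almost surely the limsup of these balls is null.

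For large $n$, every other ball $B_\a$ with $|\a|=n$ lies in the $e^{-\alpha}p_\u$-neighbourhood of $\phi_\u(K)$ for some $\u\in\mathcal U$. The singular values $s_1,\ldots,s_d$ of the linear part of $\phi_\u$ are at most one. So for $r\le1$ the $r$-neighbourhood of $\phi_\u(K)$ has volume $\ll\prod_j(s_j+r)\ll D_\u+r$. Therefore, almost surely,
\[
\L(W_\omega(\b,\Psi))\ll\sum_{\u\in\mathcal U}e^{-\alpha}p_\u\le e^{-\alpha}.
\]
Now let $\alpha\to\infty$.\\

\noindent\textbf{Proof when $h<\lambda$ and A holds.} Let $\alpha\ge1$. Choose $n_0$ such that $\sum_{n\ge n_0}\Gamma_nn^{-3/2}\le e^{-\alpha}$ and $w_*^n\Gamma_n^{1/\beta}\le e^{-\alpha/\beta}$ for all $n\ge n_0$. Define a barrier $(z_k)_{k\ge0}$ by
\[
e^{z_k}=e^{-\alpha}+\sum_{n\ge n_0}\frac{\Gamma_n}{(1+|n-k|)^2}.
\]
Then $z_0<0$, and
\begin{equation}\label{eq:barrier}
z_k\ge-\alpha,\qquad|z_j-z_k|\le2\log(1+|j-k|),\qquad\sum_k\frac{e^{z_k}}{(k+1)^{3/2}}\ll e^{-\alpha}.
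\end{equation}
The last bound uses $\sum_k(k+1)^{-3/2}(1+|n-k|)^{-2}\ll n^{-3/2}$.

Put $\Theta(\u)=w_\u e^{z_{|\u|}/\beta}$. If $\u\preceq\a$, $|\u|=k$ and $|\a|=n\ge n_0$, then
\begin{equation}\label{eq:radius}
\Psi(\a)^d\le w_\u w_*^{n-k}\Gamma_n^{1/\beta}\ll\Theta(\u).
\end{equation}
For $w_*<1$ this holds because $\Gamma_n\le(1+n-k)^2e^{z_k}$. For $w_*\ge1$ it holds by the choice of $n_0$.

Call $\v$ \emph{high} if $V(\v|_j)\ge z_j$ for $0\le j\le|\v|$. The empty word is high. Let $|\a|\ge n_0$. If $\a$ is high, then $\L(B_\a)\ll\Theta(\a)$ by \eqref{eq:radius}. If not, let $\u=\v i$ be its shortest prefix that is not high. Then $D_\u<\Theta(\u)\ll\Theta(\v)$. Since $\phi_\u$ is a similarity, $\diam\phi_\u(K)\ll D_\u^{1/d}$. By \eqref{eq:radius}, all the balls $B_\a$ associated with this $\u$ lie in a single ball of volume $\ll\Theta(\v)$.

Using \eqref{eq:mto}, then Lemma~\ref{lem:rw} with $x=\alpha$ and $\ell=z_k$, and then \eqref{eq:barrier}, we get
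\begin{align*}
\E\L(W_\omega(\b,\Psi))\ll\E\sum_{\v\text{ high}}\Theta(\v)
&=\sum_ke^{z_k}\E\big[e^{-\kappa(S_k-z_k)};\ S_j\ge z_j\text{ for }j\le k\big]\\
&\ll\alpha\sum_k\frac{e^{z_k}}{(k+1)^{3/2}}\ll\alpha e^{-\alpha}.
\end{align*}
Letting $\alpha\to\infty$ completes the proof.
\end{proof}

\section{Proof of Corollary \ref{cor:measure}}\label{sec:cor}
Suppose that $\sum_i\E D_i>1$, and take $p_i=1/N$. The $w_i$ have a common value $w$ with $w^\beta\sum_i\E D_i^{1-\beta}=1$, so $w<1$. Proposition~\ref{prop:positive} with $\Gamma_n=n^\zeta$ now gives $\E\L(F_\omega)>0$. The probability $q$ that $F_\omega$ is null satisfies $q=q^N$, because $F_\omega=\bigcup_if_i(F_{\omega^i})$. Hence $q=0$.

Now suppose that $\sum_i\E D_i\le1$. Assume for a contradiction that $s(y)=\eta(y\in F_\omega)$ has positive integral. With $T_i$ as in Proposition~\ref{prop:full}, independence gives
\[
s=1-\prod_i(1-T_is)\le\sum_iT_is,\qquad\text{while}\qquad\int\sum_iT_is=\sum_i\E D_i\int s.
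\]
So $\sum_i\E D_i=1$ and the inequality is an equality almost everywhere. This means that, up to null sets, the sets $Q_i=\{T_is>0\}$ partition $Q=\{s>0\}$.

By Fubini's theorem, $AQ+t_i\subset Q_i$ up to a null set for $\eta_i$-almost every $A$. Since $\sum_i\L(Q_i)=\L(Q)=\sum_i\E D_i\,\L(Q)$, these inclusions are almost surely equalities up to null sets. Let $\Lambda$ and $\Lambda_i$ be the averages of the matrix $yy^T$ over $Q$ and over $Q_i-t_i$. They are positive definite, and $A\Lambda A^T=\Lambda_i$ almost surely. So for each $x\in K$, the point $Ax$ almost surely lies in the null set
\[
\{y:y^T\Lambda_i^{-1}y=x^T\Lambda^{-1}x\}.
\]
By \eqref{eq:density}, $|Ax|\le\delta/8$ almost surely. Using a countable dense subset of $K$, we see that almost surely this holds for all $x\in K$ at once. Then there are no regular times, and Lemma~\ref{lem:regular} shows that $F_\omega$ is almost surely null. This is the required contradiction.\qed

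\section{Examples}\label{sec:ex}
Our results apply to both families of examples in \cite{BT}. Here we deduce Theorem~\ref{thm:intro} and show that the proviso in Theorem~\ref{thm:bern} is needed.

\begin{example}\label{ex:line}
Consider the RIFS of Theorem~\ref{thm:intro}, and let $r$ be uniform on $[r_1,r_2]$. If $|x|\ge\delta/16$, then $rx$ has a uniformly bounded density. If $|x|<\delta/16$, then an interval centred outside $B(0,\delta/8)$ can contain $rx$ only if its radius is at least $\delta/16$. So assumption A holds. Condition \eqref{eq:moment} is clear, and $\sum_i\E D_i=r_1+r_2>1$. For the uniform Bernoulli measure, $L_{\m,n}=\A^n$ and $h=\log2$. Theorem~\ref{thm:intro} thus follows from the results of Section~\ref{sec:statements}, with $M(t)=\E(2r)^{1-t}$ and $\theta=M(\beta)$.

All three regimes occur. With $r_2=0.95$, we have $\lambda<\log2$ for $r_1=0.5$ and $\lambda>0.78>\log2$ for $r_1=0.1$. By continuity, equality holds for some intermediate $r_1$.
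\end{example}

\begin{example}\label{ex:affine}
Let $d=2$ and $\A=\A_1\cup\A_2$. All matrices are diagonal, with independent uniformly distributed entries. Put $a=2^{-2}$, $b=2^{-6}$ and $a'=2^{-21}$, and let $\eps>0$ be small.
\begin{itemize}
\item The $2^8$ letters of $\A_1$ have translations $(1+(j-2)a,\,1+(k-2)b)$, for integers $0\le j<1/a$ and $0\le k<1/b$. Their entries lie in $[3a/2,2a]$ and $[3b/2,2b]$.
\item The $2^{21}$ letters of $\A_2$ have translations $(1+(j-2)a',\,3)$, for integers $0\le j<1/a'$. Their entries lie in $[3a'/2,2a']$ and $[\eps/2,\eps]$.
\end{itemize}
Then $K\subset[1/2,6]^2$, so the RIFS is non-singular. It also satisfies \eqref{eq:moment} and $\sum_i\E D_i>1$.

In every realisation, the images of $[1,2]^2$ under the maps $f_{\u i}$, $i\in\A_1$, cover $[1,2]^2$. The horizontal parts of the maps $f_{\u i}$, $i\in\A_2$, do the same for $[1,2]$. Given $x\in[1,2]^2$ and $k\ge1$, we use the first property $5k$ times and then the second $k$ times. This gives a word $\a$ of length $6k$ such that both coordinates of $x-\Pi_\omega(\a\b)$ are at most $6\cdot2^{-25k}$ in absolute value. Hence, for all $\omega$ and $\b$,
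\[
[1,2]^2\subset W_\omega(\b,\Psi),\qquad\text{where }\Psi(\a)=9\cdot2^{-25|\a|/6}.
\]

Take $p_i=1/N$. For small $\eps$ we have $h<\lambda$ and $\sum_i\E D_i^{0.01}\le2^8$. As $\beta$ minimises $M(t)^{1/t}$, the common value $w$ of the $w_i$ satisfies $w\ge2^{-8/0.99}>2^{-25/3}$. So $\Gamma_n=(81\cdot2^{-25n/3}w^{-n})^\beta$ decays exponentially. Thus $\Sigma(g)<\infty$, although $W_\omega(\b,\Psi)$ contains a square.
\end{example}

\section{Final discussion}\label{sec:final}
\begin{remark}
At the end of \cite{BT}, Baker and Troscheit discuss whether $\E\log D_i$ could be replaced by $\log\E D_i$ in the Lyapunov exponent, and suggest that it cannot. Our results confirm this. The arithmetic mean decides whether the attractor has positive measure, but the geometric mean decides whether the volume sum is the right criterion. In Example~\ref{ex:line} with $[r_1,r_2]=[0.1,0.95]$ we have $\log2>-\log\E r$, and the attractor has positive measure. Nevertheless $W(\b,g)$ is almost surely null for each subexponential $g$.
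\end{remark}

\begin{remark}
We have not treated non-Bernoulli measures with $h(\m)\le\lambda(\eta,\m)$, and the exceptional set in Theorem~\ref{thm:bern} is allowed to depend on $\b$ and $g$. For affine systems with $h<\lambda$ and exponentially growing $g$, divergence of \eqref{eq:series} is sufficient for full measure, but by Example~\ref{ex:affine} it is not necessary. We do not know the exact criterion in that case.
\end{remark}

\end{document}
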